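\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\supp}{supp}

\title{The Erd\H{o}s--Tur\'an conjecture in sparse random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The strong form of the Erd\H{o}s--Tur\'an conjecture states that every additive basis of order~$h$ represents infinitely many integers $n$ in $\Omega(\log n)$ ways. We prove this for all bases contained in a typical random set of density $n^{-\eps}$, for every $\eps>0$ and $h\ge2$. In particular, the logarithm in Vu's theorem on subbases of $k$-th powers is necessary in the Erd\H{o}s--R\'enyi model of pseudo $k$-th powers. For $h<2k$ we show that even the counting function of a subbasis needs the logarithmic factor. The proof combines a container argument with analytic continuation.
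\end{abstract}

\section{Introduction}
A basic theme of combinatorial number theory is how economical an additive basis can be. For $A\subseteq\mathbb N$, let $r_{A,h}(n)$ count the ordered $h$-tuples from $A$ with sum $n$, and let $A(x):=|A\cap[1,x]|$. The set $A$ is a \emph{basis of order $h$} if $r_{A,h}(n)\ge1$ for all large $n$. Random constructions of Erd\H{o}s~\cite{E56} and of Erd\H{o}s and Tetali~\cite{ETe} give bases with $r_{A,h}(n)=\Theta(\log n)$. Erd\H{o}s and Tur\'an~\cite{ETu} conjectured that $r_{A,2}$ is unbounded for every basis of order two, and the strong form of their conjecture (see~\cite{E56,Pl}) asserts that every basis of order $h$ satisfies
\begin{equation}\label{eq:ET}
\limsup_{n\to\infty} r_{A,h}(n)/\log n>0 .
\end{equation}

The same logarithm appears when the basis has to be chosen inside a given sparse sequence, a problem raised by Erd\H{o}s and Nathanson~\cite{EN} for the squares and by Nathanson~\cite{N81} for higher powers. Wirsing~\cite{Wi} found subbases of the squares and of the primes with $A(x)=O((x\log x)^{1/h})$. Vu~\cite{Vu} showed that the $k$-th powers contain a basis with $r_{A,h}(n)=\Theta(\log n)$ when $h$ is large; see~\cite{Wo,Pl,Ta} for refinements. Whether $\log n$ can be replaced by $o(\log n)$ is one of the central questions left by this work (see the discussion in~\cite{Pl}). All these subbases are obtained by random thinning, and it is well understood why that method needs the logarithm. The difficulty lies in ruling out every other choice of subset.

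In this paper we settle the question for the standard probabilistic model of the $k$-th powers: almost surely, \eqref{eq:ET} holds for all subbases simultaneously (Theorem~\ref{thm:main}). The model allows any real $k>1$, so an arbitrarily small polynomial sparsity suffices.

\subsection{Main result}
Given a real $k>1$, the set $\cR_k$ of \emph{pseudo $k$-th powers} contains each $n\ge1$ independently with probability $n^{1/k-1}/k$, so that almost surely $\cR_k(x)\sim x^{1/k}$. It was introduced by Erd\H{o}s and R\'enyi~\cite{ER}. For integer $k$, Goguel~\cite{Go} proved that $\cR_k$ is almost surely not a basis of order $k$, and Deshouillers and Iosifescu~\cite{DI} proved that it is almost surely a basis of order $k+1$.

\begin{theorem}[Main result]\label{thm:main}
For every integer $h\ge2$ and real $k>1$ there is $c>0$ such that, almost surely, every basis $A\subseteq\cR_k$ of order $h$ has the following properties:
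\begin{enumerate}
\item[(i)] $\limsup_{n\to\infty} r_{A,h}(n)/\log n\ge c$.
\item[(ii)] If $h<2k$, then $\limsup_{x\to\infty}A(x)/(x\log x)^{1/h}\ge c$.
\end{enumerate}
\end{theorem}

Both orders of magnitude are best possible when $h>k$. Indeed, the Erd\H{o}s--Tetali basis includes each large $n$ with probability $C(\log n)^{1/h}n^{1/h-1}$, so it can be obtained by thinning~$\cR_k$. Part~(ii) covers the least possible order $h=k+1$ for every integer $k\ge2$, and the order $h=2$ for every real $k>1$. It has no analogue for $k=1$, since $\mathbb N$ contains bases with $A(x)=O(x^{1/h})$; see~\cite{N14}.

The closest earlier lower bounds that we know of have a different form. Cilleruelo, Deshouillers, Lambert and Plagne~\cite{CDLP} obtained a logarithmic threshold for additive complements of the $k$-fold sumset of $\cR_k$, where the complement is fixed before $\cR_k$ is drawn. Kohayakawa, Lee, R\"odl and Samotij~\cite{KLRS} bounded the size of all Sidon subsets of a sparse random set. Being Sidon is a condition on quadruples, whereas in Theorem~\ref{thm:main} we must find an integer with no representation although the mean number of representations has order $\log n$.

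\subsection{A finite version: sumsets inside random sets}
Let $G$ be an abelian group of order $N$, and let $hA$ denote the $h$-fold sumset of $A\subseteq G$. The Poisson heuristic predicts that $hA$ misses a proportion $e^{-\mu}$ of $G$, where
\[
\mu=\mu(A):=|A|^h/(h!\,N).
\]
Structured sets can do far better. For example, every cyclic group has a basis of order two whose representation function is bounded by an absolute constant~\cite{Ru,Ch}. Our second result says that no subset of a sparse random set does noticeably better. We call $R\subseteq G$ a \emph{$\rho$-random set} if it contains each element independently with probability at most $\rho$. We write \emph{whp} for `with probability $1-O(N^{-\alpha})$ for some constant $\alpha>0$'.

\begin{theorem}[Finite version]\label{thm:finite}
For all $h\ge2$ and $\eps>0$ there is $\sigma>0$ such that the following holds for every abelian group $G$ of order $N$ and every $\rho$-random set $R\subseteq G$ with $\rho\le N^{-\eps}$. Whp, the inequality
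\begin{equation}\label{eq:main}
|G\setminus hA|/N\;\ge\; e^{-\mu(A)}-N^{-\sigma}
\end{equation}
holds
\begin{enumerate}
\item[(i)] for every $A\subseteq R$ with $\max_{x\in G}r_{A,h}(x)\le N^{\sigma}$;
\item[(ii)] for every $A\subseteq R$, provided that $\rho\le N^{-1+2/h-\eps}$.
\end{enumerate}
\end{theorem}

In particular, an $N^{-\eps}$-random subset of $G$ whp contains no set $A$ with $A+A=G$ and $|A|=o(\sqrt{N\log N})$.

\subsection{Discussion: method and limitations}
Sparse random analogues of extremal theorems are usually transferred from the dense setting~\cite{CG,Sch}. That route is closed here, as~\eqref{eq:main} fails for $R=G$. We show instead that a set violating~\eqref{eq:main} can be compressed: a small sample of it determines a small container for many of its other elements. A random set has no such subsets.

Fingerprints and containers go back to Kleitman and Winston~\cite{KW}; see also~\cite{BMS,ST}. A small sample sees only a small fraction of the representations, and we recover the rest by analytic continuation, as Moitra and Saks~\cite{MS} did for lossy population recovery (see also~\cite{DOS}). We further use a replacement scheme of Lindeberg type and Fourier models in the spirit of~\cite{Gr}. Passing to pairwise disjoint representations is a standard device for extension counts~\cite{ETe,Sp,SW}.

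The randomness of the host set is essential to the proof, and we obtain nothing about~\eqref{eq:ET} for arbitrary subsets of $\mathbb N$ or of the true $k$-th powers. Within the random model, the following remains open.
\begin{problem}
Does Theorem~\ref{thm:main}~(ii) hold for $h\ge2k$, and in particular for sums of four pseudo-squares?
\end{problem}
\noindent
In this range $R$ can contain $N^{1/h}$ elements of a progression of length $N^{1-1/h}$. Their $(h-1)$-fold sums collide frequently, so the representations of a given element need no longer be disjoint.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects our tools and states a technical version of Theorem~\ref{thm:finite}, which is proved in Section~\ref{sec:adm}. In Section~\ref{sec:deduce} we deduce Theorems~\ref{thm:main} and~\ref{thm:finite}. Section~\ref{sec:concl} contains a further problem.

\section{Preliminaries}\label{sec:prelim}
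Fix $h\ge2$ and $\eps>0$; we may assume $\eps\le1/(4h)$. Throughout, $N=|G|$ is large, $R$ is $\rho$-random with $\rho\le N^{-\eps}$, and
\[
M:=N^{1/h}.
\]
We write $X\lesssim Y$ if $X\le(\log N)^{O(1)}Y$. Implicit constants depend only on $h$ and $\eps$.

Functions on $G$ are real-valued. Norms, inner products and convolutions use counting measure, and $\tau_bf(x):=f(x-b)$. For a character $\xi$ let $\wh f(\xi):=\sum_xf(x)\xi(x)$, so that $\|f\|_2^2=\avg_\xi|\wh f|^2$. For a set $\Gamma$ of characters closed under conjugation, $\Pi_\Gamma f$ is the function with Fourier transform $1_\Gamma\wh f$.

Several times we build a set or a function by an explicit rule from a list of \emph{symbols}, each of which is an element of $G$ (possibly encoding an integer) or a comma. These finitely many rules depend on $h,\eps,G$, but never on $R$ or $A$. We treat them as a single rule, with the first symbol saying which one applies. An \emph{$m$-container} is a set $C\subseteq G$ that is specified by at most $\eps m/4$ symbols and satisfies $|C|\le mN^{-3\eps/4}/\rho$. The size condition holds in particular if $|C|\le mN^{\eps/4}$.

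\begin{lemma}\label{lem:cont}
Whp, $|C\cap R|<m$ for every integer $m\ge1$ and every $m$-container $C$.
\end{lemma}
\begin{proof}
There are at most $(N+2)^{\eps m/4}\le N^{\eps m/2}$ such containers. Each has $|C\cap R|\ge m$ with probability at most $(e|C|\rho/m)^m\le(eN^{-3\eps/4})^m$. Now sum over $m$.
\end{proof}

Given $|f|\le1$ and $w\ge1$, a \emph{$w$-sample} of $f$ is the random function $f'$ whose values are independent, with $f'(a)=w\operatorname{sgn}f(a)$ with probability $|f(a)|/w$, and $f'(a)=0$ otherwise. Thus $\E f'=f$. The next lemma is immediate from Bernstein's inequality and a union bound over the characters.

\begin{lemma}\label{lem:sample}
If $|f|\le1$, $|\supp f|\le n$ and $1\le w\le n/(\log N)^2$, then with probability $1-O(1/N)$ a $w$-sample $f'$ satisfies $|\supp f'|\le2n/w$ and $\|\wh{f'}-\wh f\|_\infty\le\sqrt{nw}\,\log N$.
\end{lemma}

We fix the constants and the interval
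\[
\kappa:=\lceil4/\eps\rceil,\qquad t:=\eps/(400\kappa),\qquad I:=[t^h/2,\,t^h],
\]
and write $\avg_s$ for the average over $s\in I$.

\begin{lemma}\label{lem:analytic}
There is $\omega=\omega(h,\eps)>0$ such that every entire function $F$ with $|F(s)|\le2$ for $|s-1|\le1$ satisfies $|F(1)|=O\big((\avg_s|F(s)|)^\omega\big)$.
\end{lemma}
\begin{proof}
Cauchy's estimate gives $F'=O(1)$ on $I$, so $\max_I|F|^2=O(\avg_s|F|)$. Let $\omega_0>0$ be the harmonic measure of $I$ at the point $1$ in the domain $\{|s-1|<1\}\setminus I$. The two-constants theorem (see~\cite[Section~4.3]{Ra}) states that $|F(1)|\le2^{1-\omega_0}\max_I|F|^{\omega_0}$.
\end{proof}

For $\gamma>0$ put $V_\gamma:=M^{1/2}N^\gamma$. We call $A$ \emph{$\gamma$-flat} if every $f$ with $|f|\le1_A$ satisfies
\[
\avg_\xi|\wh f|^{2h-2}1_{\{|\wh f|\ge V_\gamma\}}\le M^{h-1}N^{-\gamma}.
\]
\begin{remark}\label{rem:flat}
Let $A$ be $\gamma$-flat and $1\le j\le h-1$.
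\begin{enumerate}
\item[(i)] If $|f_1|,\dots,|f_n|\le1_A$ and $F:=\max_i|\wh{f_i}|$, then $\avg_\xi F^{2j}1_{\{F\ge V_\gamma\}}\le nM^jN^{-\gamma}$.
\item[(ii)] If $|f|\le1_A$ and $|\supp f|\le MN^{-2h\gamma}$, then $\avg_\xi|\wh f|^{2j}\le2M^jN^{-\gamma}$.
\end{enumerate}
\end{remark}
\noindent
Here (i) uses $V_\gamma^2\ge M$. For (ii), the characters with $|\wh f|<V_\gamma$ contribute at most $V_\gamma^{2j-2}|\supp f|$.

Given a finite set $\Theta$ of positive numbers, we call $A\subseteq R$ \emph{admissible} if $|A|\le M\log N$, the set $A$ is $\gamma$-flat for every $\gamma\in\Theta$, and, in the case $h\ge3$, also $\max_xr_{A,2}(x)\le MN^{-\eps}$.

\begin{theorem}\label{thm:adm}
There are a finite set $\Theta\subseteq(0,\eps/8]$ and $\sigma>0$, depending only on $h$ and $\eps$, such that whp every admissible set satisfies~\eqref{eq:main}.
\end{theorem}

\section{Admissible sets (Theorem~\ref{thm:adm})}\label{sec:adm}
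The plan is as follows. Keep each representation with probability $s$, and let $\Phi(s)$ be the expected proportion of $G$ left without one. We gradually lower the weights of the elements of $A$, and compensate by adding independent Poisson representations. For $s\in I$, the effect of this exchange at a given element can be estimated from a small sample of $A$. The elements where it is noticeable therefore lie in a container, so by Lemma~\ref{lem:cont} we can always continue with the others. At the end we have $\Phi(s)\approx\avg_xe^{-s\lambda(x)}$ on $I$ for some $\lambda\ge0$. Lemma~\ref{lem:analytic} extends this to $s=1$, where Jensen's inequality gives~\eqref{eq:main}.

\subsection{Technical preliminaries}\label{sec:tech}
We choose positive constants
\[
\gamma,\ \alpha_1,\ \alpha_2,\ \dots,\ \alpha_{h-1},\ \zeta,\ \sigma
\]
in this order, each sufficiently small in terms of $h$, $\eps$ and its predecessors. Constants implicit in exponents of the form $O(\alpha_j)$ do not depend on these choices. Let $\Theta$ consist of $\gamma$, $\gamma/(8h)$ and all $2\alpha_j$ and $6h\alpha_j$. Set
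\[
\nu:=\frac{\gamma}{100h},\quad \theta:=N^{-\alpha_{h-1}},\quad \delta:=N^{-\zeta},\quad \eta:=\delta^7,\quad w:=N^{\gamma/2},\quad \beta:=\sqrt{Mw}\,(\log N)^2 .
\]
Thus $1/M\le N^{-\nu}\le\theta\le\delta^{12}$ and $\beta=o(V_\gamma)$.

We need three lemmas, whose proofs are deferred to Section~\ref{sec:deferred}. The first deals with the fact that $A$ may contain many translates of a small pattern. Let
\[
D:=\{d\ne0:\ |A\cap(A+d)|\ge MN^{-\alpha_1}\},
\]
join $a,a'\in A$ when $a-a'\in D$, and call the components of this graph \emph{clusters}.

\begin{lemma}\label{lem:cluster}
Whp, every admissible $A$ has $|D|\le N^{11\alpha_1}$, and at most $M^{1/2}$ of its elements lie in clusters of size at least $\kappa$.
\end{lemma}

From now on we fix $R$ satisfying Lemmas~\ref{lem:cont} and~\ref{lem:cluster}, together with an admissible $A$. All further randomness is auxiliary. We delete the clusters of size at least $\kappa$. This preserves admissibility, does not increase $\mu$, and changes $|hA|$ by $\lesssim NM^{-1/2}$, so it suffices to treat the remaining set, which we still call $A$.

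Write $[a]$ for the cluster of $a$, and call $\ell(a):=[a]-a$ the \emph{label} of $a$. A label consists of fewer than $\kappa$ elements of the sumset $\kappa(D\cup\{0\})$, so there are $N^{O(\alpha_1)}$ labels. A tuple is \emph{separated} if its entries lie in distinct clusters. Let $T_j$ be the largest number of separated solutions in $A$ of an equation
\begin{equation}\label{eq:lin}
\pm a_1\pm\dots\pm a_{2j}=d,
\end{equation}
over all choices of signs and $d\in G$. For $h=2$ we only allow the equations $a_1-a_2=d$.

\begin{lemma}\label{lem:sol}
We have $T_j\le M^jN^{-\alpha_j}\le\theta M^j$ for $1\le j\le h-1$.
\end{lemma}

\begin{lemma}\label{lem:model}
For every $f$ with $0\le f\le1_A$ there is a function $g\ge0$, specified by at most $MN^{-\gamma/3}$ symbols, such that $\|\wh g-\wh f\|_\infty\le2\beta$ and $\avg_\xi|\wh g|^{2h-2}\lesssim M^{h-1}N^{-\gamma/(8h)}$.
\end{lemma}

\subsection{The replacement process}
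For $x\in G$, let $\cF_x$ be the family of all sets $e$ of $h$ clusters such that $x$ is a sum of one element from each. Let $\cH_x$ consist of those members of $\cF_x$ that are disjoint from all other members. Suppose that $e\ne e'$ in $\cF_x$ share $h-j\ge1$ clusters. Once the summands from the shared clusters are chosen, the other $2j$ summands form a separated solution of~\eqref{eq:lin}. Hence Lemma~\ref{lem:sol} gives
\begin{equation}\label{eq:overlap}
\sum_x|\cF_x\setminus\cH_x|\le\sum_{j=1}^{h-1}(\kappa|A|)^{h-j}T_j\lesssim\theta N .
\end{equation}
Also, only $\lesssim M^{h-1}\le\theta N$ tuples in $A^h$ are not separated.

A \emph{state} is a pair $(p,\lambda)$, where $0\le p\le1_A$ is constant on each cluster and $\lambda\ge0$ is a function on $G$. For a set $e$ of clusters, $p_e$ denotes the product of their weights. Define
\[
W_s(x):=e^{-s\lambda(x)}\prod_{e\in\cH_x}(1-sp_e),\qquad \Phi(s):=\avg_xW_s(x),\qquad v(x):=\sum_{e\in\cH_x}p_e .
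\]
For $b\in A$, define $W^b_s$ in the same way as $W_s$, but with the weight of $[b]$ set to zero. For $s\in I$ we have
\begin{equation}\label{eq:damp}
0\le W_s\le e^{-sv}\qquad\text{and}\qquad W^b_s\le2W_s .
\end{equation}
If $[b]$ belongs to some $e\in\cH_x$, which is then unique, let $L_b(x)$ be $p_{e\setminus\{[b]\}}$ times the proportion of the ways of writing $x$ as a sum over $e$ that use $b$. Otherwise let $L_b(x):=0$. Then $0\le L_b\le1$ and
\begin{equation}\label{eq:link}
\sum_{b\in A}p(b)L_b=hv .
\end{equation}

We next approximate $L_b$ by convolutions. Let $p^\ell$ be the restriction of $p$ to the elements with label $\ell$. Let $\mult(\ell_1,\dots,\ell_h)\ge1$ count the tuples in $\ell_1\times\dots\times\ell_h$ with sum zero, and put
\begin{equation}\label{eq:P}
P[\ell]:=\frac1{(h-1)!}\sum_{\ell_2,\dots,\ell_h}\frac{p^{\ell_2}*\dots*p^{\ell_h}}{\mult(\ell,\ell_2,\dots,\ell_h)},\qquad P_b:=\tau_bP[\ell(b)].
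\end{equation}
For a separated tuple $(a_1,\dots,a_h)$, the number $\mult(\ell(a_1),\dots,\ell(a_h))$ counts the ways of writing $a_1+\dots+a_h$ as a sum over the same clusters. Thus $L_b\le P_b$, and $P_b-L_b$ comes only from tuples that are not separated and from the families $\cF_x\setminus\cH_x$. By~\eqref{eq:overlap},
\begin{equation}\label{eq:PL}
\sum_bp(b)\|P_b-L_b\|_1\lesssim\theta N .
\end{equation}

Suppose that $\|p\|_1\ge\delta M$. Let $g^\ell$ be the function that Lemma~\ref{lem:model} gives for $p^\ell$. Define $Q[\ell]$ and $Q_b$ by replacing each $p^{\ell_i}$ in~\eqref{eq:P} with $g^{\ell_i}$. These functions are non-negative. The bound $\|g^\ell\|_1\le\|p^\ell\|_1+2\beta$ and H\"older's inequality give, respectively,
\begin{equation}\label{eq:Q}
\|Q_b\|_1\le(1+\delta)\frac{\|p\|_1^{h-1}}{(h-1)!}\qquad\text{and}\qquad\|Q_b\|_2^2\le M^{h-1}N^{-\gamma/(8h)+O(\alpha_1)}\le M^{h-1}N^{-12\nu}.
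\end{equation}
Write $Q(q):=\sum_bq(b)Q_b$. If $0\le q\le p$ and $q^\circ$ is an $N^{6\nu}$-sample of $q$, then
\[
\E\|Q(q^\circ)-Q(q)\|_2^2\le N^{6\nu}\sum_bq(b)\|Q_b\|_2^2\lesssim N^{1-6\nu}.
\]
We can therefore fix $q^\circ\ge0$ with $|\supp q^\circ|\lesssim MN^{-6\nu}$ and
\begin{equation}\label{eq:sparse}
\|Q(q^\circ)-Q(q)\|_1\le N^{1-\nu}.
\end{equation}
The function $Q(q^\circ)$ is specified by at most $MN^{-5\nu}$ symbols: we list the labels, the data for each $g^\ell$, and the elements of $\supp q^\circ$ with their labels. Taking $q=p$, we set
\begin{equation}\label{eq:K}
K:=\{x:\ Q(p^\circ)(x)\le\delta^{-3}\},\qquad\text{so that}\qquad|G\setminus K|\lesssim\delta^3N .
\end{equation}
The effect of exchanging $b$ for Poisson representations is measured by
\[
\psi_s(b):=\ip{W^b_s,L_b}-\ip{1_KW_s,Q_b}.
\]
We call $b\in A$ \emph{bad} if $\avg_s|\psi_s(b)|>\delta M^{h-1}$. The following lemma is the heart of the argument.

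\begin{lemma}\label{lem:key}
Let $(p,\lambda)$ be a state with $\|p\|_1\ge\delta M$ in which $\lambda$ is specified by at most $MN^{-4\nu}$ symbols. Then the bad elements have total weight at most $\|p\|_1/(2\kappa)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
Start from the state $(1_A,0)$. As long as $\|p\|_1\ge\delta M$, let $q$ be the restriction of $p$ to the clusters without bad elements, and move to the state
\[
p^+:=p-\eta q,\qquad\lambda^+:=\lambda+\eta1_KQ(q^\circ).
\]
Each step adds $O(MN^{-5\nu})$ symbols to the description of $\lambda$, so Lemma~\ref{lem:key} applies throughout the first $3\eta^{-1}\log N$ steps. It gives $\|q\|_1\ge\|p\|_1/2$, and hence the process stops within that many steps.

We claim that each step satisfies
\begin{equation}\label{eq:step}
\avg_s|\Phi^+(s)-\Phi(s)|\lesssim\eta\delta ,
\end{equation}
where $\Phi^+$ refers to the new state. Fix $s\in I$ and $x\in G$. If $n_e$ clusters of $e$ have no bad element, then $p_e-p^+_e=\eta n_ep_e+O(\eta^2p_e)$. Put
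\[
y_e:=\frac{s(p_e-p_e^+)}{1-sp_e}\qquad\text{and}\qquad Y:=\sum_{e\in\cH_x}y_e\le2h\eta sv(x).
\]
Changing $p$ to $p^+$ multiplies $W_s(x)$ by $\prod_e(1+y_e)=1+Y+O(Y^2e^Y)$. By~\eqref{eq:damp}, the result is
\begin{equation}\label{eq:real}
W_s(x)+\eta s\sum_bq(b)L_b(x)W_s^b(x)+O(\eta^2),
\end{equation}
where the middle term is $O(\eta)$.

For the change of $\lambda$, let $\Lambda:=\eta\min\{1_KQ(q),\delta^{-3}\}$. On $K$ we have $Q(q)\le Q(p)\le\delta^{-3}+|Q(p)-Q(p^\circ)|$. So by~\eqref{eq:sparse} both $\lambda^+-\lambda$ and $\eta1_KQ(q)$ are within $2\eta N^{1-\nu}$ of $\Lambda$ in the norm $\|\cdot\|_1$. Multiplying~\eqref{eq:real} by $e^{-s\Lambda}=1-s\Lambda+O(\eta^2\delta^{-6})$ and averaging over $x$, we obtain
\[
\Phi^+(s)-\Phi(s)=\frac{\eta s}N\sum_bq(b)\psi_s(b)+O\big(\eta^2\delta^{-6}+\eta N^{-\nu}\big).
\]
Since $q$ vanishes on bad elements and $\eta=\delta^7$, this proves~\eqref{eq:step}.

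Now let $(p,\lambda)$ be the final state. There $\avg_xv(x)\le\|p\|_1^h/N\le\delta$, so $\Phi(s)$ is within $\delta$ of $\avg_xe^{-s\lambda(x)}$ for $s\in I$. Summing~\eqref{eq:step} over all steps shows that
\[
F(s):=\avg_x(1-s)^{|\cH_x|}-\avg_xe^{-s\lambda(x)}
\]
satisfies $\avg_s|F(s)|\lesssim\delta$. The function $F$ is entire, and $|F(s)|\le2$ for $|s-1|\le1$ because $\lambda\ge0$. Hence $|F(1)|\lesssim\delta^\omega$ by Lemma~\ref{lem:analytic}.

It remains to bound the mass of $\lambda$. A step that lowers the total weight from $y$ to $y^+\ge(1-\eta)y$ adds at most $(1+\delta)(y-y^+)y^{h-1}/(h-1)!+\eta N^{1-\nu}$ to $\|\lambda\|_1$, by~\eqref{eq:Q} and~\eqref{eq:sparse}. Comparing the sum with an integral gives $\avg_x\lambda(x)\le(1+O(\delta))\mu+\delta$. By Jensen's inequality, the proportion of $x$ with $\cH_x=\emptyset$ is therefore at least $e^{-\mu}-O(\delta)-|F(1)|$. By~\eqref{eq:overlap} and the sentence following it, only $\lesssim\theta N$ of these $x$ belong to $hA$. This yields~\eqref{eq:main} for small enough $\sigma$.
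\end{proof}

\subsection{Bad elements lie in a container (Lemma~\ref{lem:key})}
Let $S$ be a random union of clusters, in which each cluster is included independently with probability $t$ times its weight. Let $n_S(x)$ count the $e\in\cF_x$ all of whose clusters lie in $S$, and put
\[
\widetilde W_s(x):=1_K(x)\,e^{-s\lambda(x)}\,(1-s/t^h)^{n_S(x)}\in[0,1]\qquad(s\in I).
\]
Given $K$ and $\lambda$, these functions are specified by $2|S|$ symbols. Independently of $S$ and of each other, let $p_2,\dots,p_h$ be $w$-samples of $p$. Define $P'[\ell]$ and $P'_b$ by replacing $p^{\ell_i}$ in~\eqref{eq:P} with the restriction $p_i^{\ell_i}$. Our estimator for $\psi_s(b)$ is
\[
\psi'_s(b):=\ip{\widetilde W_s,\,P'_b-Q_b}.
\]

\begin{claim}\label{cl:est}
For every $s\in I$ we have $\E\sum_{b\in A\setminus S}p(b)\,|\psi_s(b)-\psi'_s(b)|\lesssim\delta^3N$.
\end{claim}
\begin{proof}
We omit the subscript $s$. First we replace $P'_b$ by $P_b$, changing one factor of each convolution at a time. Conditionally on $S$ and on the other samples, changing the $i$-th factor produces a sum $\sum_a(p_i(a)-p(a))\phi(a)$, where $|\phi|$ is at most the product of the masses of the other $h-2$ factors. Its standard deviation is at most $\sqrt{w|A|}\,\|\phi\|_\infty$. Hence
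\[
\E|\ip{\widetilde W,P'_b-P_b}|\le N^{O(\alpha_1)}\sqrt{wM}\,M^{h-2}\le\delta^3M^{h-1}.
\]
By~\eqref{eq:PL} we may then replace $P_b$ by $L_b$. It remains to compare $\ip{\widetilde W,L_b-Q_b}$ with $\psi(b)$.

Write $e\subseteq S$ if all clusters of $e$ lie in $S$, and let
\[
Z(x):=e^{-s\lambda(x)}\prod_{e\in\cH_x}\big(1-st^{-h}1_{\{e\subseteq S\}}\big).
\]
Define $Z^b$ in the same way with $S\setminus[b]$ in place of $S$. The members of $\cH_x$ are disjoint, so $\E Z=W$ and $\E Z^b=W^b$. Put
\[
X:=\{x:\ \cF_x\ne\cH_x\ \text{ or }\ |\cH_x|>\delta^{-6}\}\qquad\text{and}\qquad K':=K\setminus X .
\]
Then $0\le\widetilde W\le1_KZ$, with $\widetilde W=Z$ on $K'$. Moreover $|X|\lesssim\delta^6N$, by~\eqref{eq:overlap} and $\sum_x|\cH_x|\le|A|^h$.

We may discard the points outside $K'$ from both $\ip{\widetilde W,L_b-Q_b}$ and $\psi(b)$. Indeed, by~\eqref{eq:damp}, \eqref{eq:link} and~\eqref{eq:K}, their expected total contribution to the terms involving $L_b$ is at most
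\[
3h\sum_{x\notin K'}v(x)W(x)=O(|G\setminus K'|)\lesssim\delta^3N .
\]
Their contribution to the terms involving $Q_b$ is at most
\[
2\sum_{x\in K\cap X}Q(p)(x)\le2\delta^{-3}|X|+2N^{1-\nu}\lesssim\delta^3N .
\]
For $b\notin S$ we have $Z=Z^b$, so the remaining difference equals
\begin{equation}\label{eq:centred}
\ip{1_{K'}(Z^b-W^b),L_b}-\ip{1_{K'}(Z-W),Q_b}.
\end{equation}

We bound the expected modulus of~\eqref{eq:centred} without conditioning on $b\notin S$. Both terms are centred. If each of the variables $Y_x\in[0,1]$ is correlated with at most $\Delta$ of them, then $\sum_xu(x)Y_x$ has variance at most $\Delta\|u\|_2^2$. For $x\in K'$, at most $h\delta^{-6}$ clusters occur in $\cH_x$, and any one cluster occurs in $\cH_y$ for $\lesssim M^{h-1}$ points $y$. By~\eqref{eq:Q}, the second term of~\eqref{eq:centred} thus has variance $\lesssim\delta^{-6}N^{-12\nu}M^{2h-2}$.

The first term involves only points $y$ for which $[b]$ occurs in $\cH_y$, and $Z^b$ does not depend on whether $[b]$ is sampled. Fix another cluster. It lies in the same member of $\cH_y$ as $[b]$ for $\lesssim M^{h-2}$ points $y$, and the two lie in different members for at most $\kappa^2T_{h-1}$ points $y$. Since $\|L_b\|_2^2\le\|P_b\|_1\lesssim M^{h-1}$, Lemma~\ref{lem:sol} shows that the first term has variance $\lesssim\delta^{-6}\theta M^{2h-2}$.

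As $N^{-\nu}\le\theta\le\delta^{12}$, both standard deviations are $\lesssim\delta^3M^{h-1}$. Summing over $b$ completes the proof.
\end{proof}

By Markov's inequality and Lemma~\ref{lem:sample}, we can fix an outcome in which $|S|\le10t\|p\|_1$, each $p_i$ has support of size $\lesssim M/w$, we have $\|\wh{p_i^\ell}-\wh{p^\ell}\|_\infty\le\beta$ for all $i$ and $\ell$, and
\begin{equation}\label{eq:outcome}
\sum_{b\in A\setminus S}p(b)\avg_s|\psi_s(b)-\psi'_s(b)|\lesssim\delta^3N .
\end{equation}
Let $U[\ell]:=P'[\ell]-Q[\ell]$ and $\Gamma:=\{\xi:\max_\ell|\wh{g^\ell}(\xi)|\ge2V_\gamma\}$. We next show that the characters in $\Gamma$ are irrelevant.

\begin{claim}\label{cl:large}
For every $s\in I$ we have $\sum_bp(b)\,|\ip{\widetilde W_s,\tau_b\Pi_\Gamma U[\ell(b)]}|\le\delta^3N$.
\end{claim}
\begin{proof}
Choosing signs, we write the sum as $\sum_\ell\ip{\widetilde W_s,f^\ell*\Pi_\Gamma U[\ell]}$ with $|f^\ell|=p^\ell$. Let $F$ be the pointwise maximum of all $|\wh{p^\ell}|$ and $|\wh{f^\ell}|$. On $\Gamma$ we have $F\ge V_\gamma$, and the transforms of $p_i^\ell$ and $g^\ell$ are at most $2F$ in modulus and differ by at most $3\beta$. Hence $|\wh{U[\ell]}|\le N^{O(\alpha_1)}\beta F^{h-2}$ on $\Gamma$. Now Remark~\ref{rem:flat}~(i) gives
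\[
\|f^\ell*\Pi_\Gamma U[\ell]\|_2^2\le N^{O(\alpha_1)}\beta^2M^{h-1}N^{-\gamma}\le N^{1-\gamma/2+O(\alpha_1)}.
\]
The claim follows from the Cauchy--Schwarz inequality and $\|\widetilde W_s\|_2^2\le N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $m:=\lceil\|p\|_1/(4\kappa)\rceil$ and
\[
C:=\bigcup_\ell\Big\{b\in G:\ \avg_s\big|\ip{\widetilde W_s,\tau_b\Pi_{\Gamma^c}U[\ell]}\big|\ge\delta M^{h-1}/2\Big\}.
\]
Outside $\Gamma$ we have $|\wh{U[\ell]}|\le N^{O(\alpha_1)}V_\gamma^{h-1}$. By Parseval's identity, for each $s$ and $\ell$ the squares of these inner products sum over $b\in G$ to at most $N^{1+O(\alpha_1)}V_\gamma^{2h-2}$. Hence
\[
|C|\le\delta^{-2}MN^{2h\gamma+O(\alpha_1)}\le mN^{\eps/4}.
\]
The set $C$ is determined by $S$ with its partition into clusters, together with $\lambda$, $K$, the $g^\ell$ and the $p_i^\ell$. This takes at most $20t\|p\|_1+o(m)\le\eps m/4$ symbols, so $C$ is an $m$-container.

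By~\eqref{eq:outcome} and Claim~\ref{cl:large}, the bad elements outside $S\cup C$ have total weight $\lesssim\delta^2M$, which is $o(\|p\|_1)$. If the lemma failed, then
\[
|C\cap A|\ge\sum_{b\in C}p(b)\ge\Big(\frac1{2\kappa}-10t-o(1)\Big)\|p\|_1\ge\frac{\|p\|_1}{4\kappa}.
\]
Thus $|C\cap R|\ge m$, contradicting Lemma~\ref{lem:cont}.
\end{proof}

\subsection{Deferred proofs of Lemmas~\ref{lem:cluster}--\ref{lem:model}}\label{sec:deferred}
\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
Since $A$ is $2\alpha_1$-flat, splitting the characters according to whether $|\wh{1_A}|<V_{2\alpha_1}$ gives
\[
|D|MN^{-\alpha_1}\le\avg_\xi|\wh{1_A}|^2|\wh{1_D}|\le MN^{4\alpha_1}|D|^{1/2}+|D|MN^{-2\alpha_1}.
\]
Hence $|D|\le N^{11\alpha_1}$.

Now fix any set $D$ of at most this size. The sumset $D^*:=\kappa(D\cup\{0\})$ has $N^{O(\alpha_1)}\le N^{\eps/2}$ elements. Call a $\kappa$-set \emph{local} if it lies in a translate of $D^*$. The expected number of local subsets of $R$ is at most $N(|D^*|\rho)^\kappa\le1/N$. So $R$ contains $n:=\lceil N^{12\alpha_1}\rceil$ disjoint local sets with probability at most $N^{-n}$, and whp this happens for no choice of $D$.

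Take a maximal family of disjoint local subsets of $R$. An element $a$ of a cluster of size at least $\kappa$ lies in a connected $\kappa$-set, which is contained in $a+D^*$ and so meets the family. There are thus at most $\kappa n|D^*|\le M^{1/2}$ such elements.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sol}]
The case $j=1$ follows from the definitions of clusters and of admissibility. Let $j\ge2$, assume the bound for $j-1$, and write $\alpha:=\alpha_j$. Suppose that some equation~\eqref{eq:lin} has more than $M^jN^{-\alpha}$ separated solutions. Repeatedly delete elements that occur in fewer than $\Delta:=M^jN^{-\alpha}/(2|A|)$ of the remaining solutions. The resulting set $B$ retains at least half of the solutions. Their number is at most $\avg_\xi|\wh{1_B}|^{2j}$, so Remark~\ref{rem:flat}~(ii) with exponent $2\alpha$ gives $|B|>MN^{-4h\alpha}$.

Let $S$ contain each element of $B$ independently with probability $t$. For $x\in G$, let $u(x)$ count the ways to choose a position in~\eqref{eq:lin} for $x$ and to complete it to a solution with arbitrary entries from $S$. Then $|\wh u|\le2j|\wh{1_S}|^{2j-1}$.

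Suppose $b\in B$ occurs in $n_b\ge\Delta$ separated solutions within $B$. The number of those whose other entries lie in $S$ has mean $t^{2j-1}n_b$ and variance $O(n_bT_{j-1})=o(n_b^2)$. By Chebyshev's inequality we can therefore fix $S$ with $|S|\le2t|B|$ such that $u(b)\ge2z$ for at least three quarters of all $b\in B$, where $z:=M^{j-1}N^{-2\alpha}$.

Let $\Gamma:=\{|\wh{1_S}|\ge V_{6h\alpha}\}$. For a suitable $f$ with $|f|=1_B$, Remark~\ref{rem:flat}~(i) gives
\[
\sum_{b\in B}|\Pi_\Gamma u(b)|=\ip{f,\Pi_\Gamma u}=O(M^jN^{-6h\alpha})=o(z|B|).
\]
So $C:=\{x:|\Pi_{\Gamma^c}u(x)|\ge z\}$ contains at least $m:=\lceil|B|/2\rceil$ elements of $B$. By Parseval's identity, $|C|=O(V_{6h\alpha}^{4j-2}/z^2)\le MN^{O(\alpha)}\le mN^{\eps/4}$. As $C$ is determined by $S$ and the equation, it is an $m$-container, contradicting Lemma~\ref{lem:cont}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
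By Lemma~\ref{lem:sample} there is a $w$-sample $f'$ of $f$ with $|\supp f'|\lesssim M/w$ and $\|\wh{f'}-\wh f\|_\infty\le\beta$. Let $g$ be the unique minimizer of $\cE:=\avg_\xi|\wh g|^{2h-2}$ over the compact convex set
\[
\{g\ge0:\ \|\wh g-\wh{f'}\|_\infty\le\beta\},
\]
which contains $f$. Then $g$ is determined by $\supp f'$, and $\|\wh g-\wh f\|_\infty\le2\beta$. Define $u$ by $\wh u:=|\wh g|^{2h-4}\wh g$. Differentiating at $g$ in the direction $f-g$ shows that $\cE=\ip{g,u}\le\ip{f,u}$.

Let $\Gamma:=\{|\wh g|\ge2V_\gamma\}$ and $C:=\{x:|\Pi_{\Gamma^c}u(x)|\ge M^{h-2}N^{-\gamma}\}$. Parseval's identity gives $|C|\le MN^{4h\gamma}$. Thus $C$ is an $m$-container for $m:=\lfloor MN^{-\gamma/4}\rfloor$, and $|A\cap C|<m$. Now write
\[
\ip{f,u}=\ip{f1_C,u}+\ip{f1_{C^c},\Pi_{\Gamma^c}u}+\ip{f1_{C^c},\Pi_\Gamma u}.
\]
By H\"older's inequality and Remark~\ref{rem:flat}~(ii) with exponent $\gamma/(8h)$, the first term is at most
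\[
\big(2M^{h-1}N^{-\gamma/(8h)}\big)^{1/(2h-2)}\cE^{1-1/(2h-2)}.
\]
The second term is $\lesssim M^{h-1}N^{-\gamma}$ by the definition of $C$. The third obeys the same bound by Remark~\ref{rem:flat}~(i), since $|\wh f|\ge V_\gamma$ and $|\wh g|\le2|\wh f|$ on $\Gamma$. Together these give $\cE\lesssim M^{h-1}N^{-\gamma/(8h)}$.
\end{proof}

\section{Deducing the main results}\label{sec:deduce}
\subsection{Finite groups (Theorem~\ref{thm:finite})}
Let $\Theta$ and $\sigma$ be given by Theorem~\ref{thm:adm}, and decrease $\sigma$ so that $2\sigma\le\min\Theta$. If $|A|>M\log N$, then the right-hand side of~\eqref{eq:main} is negative. So we assume $|A|\le M\log N$ and verify admissibility. In this subsection $\gamma$ denotes an arbitrary element of $\Theta$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}~(i)]
We have $\max r_{A,2}\le\max r_{A,h}\le N^\sigma\le MN^{-\eps}$. If $|f|\le1_A$, then $\avg_\xi|\wh f|^{2h}\le\sum_xr_{A,h}(x)^2\le N^{1+2\sigma}$. Dividing by $V_\gamma^2$ shows that $A$ is $\gamma$-flat.
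\end{proof}

For part~(ii), the idea is that a function violating flatness can be restricted to a container at little cost. Doing this repeatedly makes its support impossibly small.

\begin{proof}[Proof of Theorem~\ref{thm:finite}~(ii)]
If $h\ge3$, then $N\rho^2\le MN^{-2\eps}$. For fixed $x$ the pairs $\{a,x-a\}$ are disjoint, so Chernoff's bound shows that whp $\max r_{R,2}\le MN^{-\eps}$.

For flatness we assume the conclusion of Lemma~\ref{lem:cont}. Since $\rho\le M^{2-h}N^{-\eps}$, the size condition for $m$-containers now holds whenever $|C|\le mM^{h-2}N^{\eps/4}$. Put
\[
\Psi_z(f):=\avg_\xi(|\wh f|-z)_+^{2h-2}\qquad\text{and}\qquad\beta_0:=M^{1/2}N^{\gamma/2}(\log N)^2 .
\]
Suppose that $|f|\le1_A$ has support of size $n\ge M^{1/2}$, and that $\Psi_z(f)\ge M^{h-1}N^{-2\gamma}$ for some $z=V_\gamma/2-2i\beta_0$ with $i=O(1)$ a non-negative integer. We claim that there is a set $C$ with
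\begin{equation}\label{eq:shrink}
|A\cap C|\le nN^{-\gamma/2}\qquad\text{and}\qquad\Psi_{z-2\beta_0}(f1_C)\ge4^{1-h}\Psi_z(f).
\end{equation}

Take an $N^\gamma$-sample $f'$ of $f$ as in Lemma~\ref{lem:sample}, so that $\|\wh{f'}-\wh f\|_\infty\le\beta_0$ and $|\wh{f'}|\le2n$. Let $y:=(|\wh{f'}|-z+\beta_0)_+$ and $\cE:=\avg_\xi y^{2h-2}\ge\Psi_z(f)$. Define $u$ by $\wh u:=y^{2h-3}\wh{f'}/|\wh{f'}|$, with $\wh u=0$ where $y=0$, and set $C:=\{x:|u(x)|\ge\cE/(2n)\}$. Since $\|u\|_2^2\le(2n)^{2h-4}\cE$, we have
\[
|C|\le(2n)^{2h-2}/\cE\lesssim nM^{h-2}N^{2\gamma}.
\]
The set $C$ is specified by $O(nN^{-\gamma})$ symbols. As $\gamma\le\eps/8$, it is an $m$-container for $m:=\lfloor nN^{-\gamma/2}\rfloor$ once $5\gamma/2<\eps/4$, which holds for every $\gamma\in\Theta$ by the choice of constants in Section~\ref{sec:tech}. This gives the first part of~\eqref{eq:shrink}.

For the second part, note that $|\ip{f1_{C^c},u}|\le\cE/2$, so
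\[
\ip{f1_C,u}\ge\avg_\xi(|\wh{f'}|-\beta_0)y^{2h-3}-\cE/2=\cE/2+(z-2\beta_0)\avg_\xi y^{2h-3}.
\]
Hence $\avg_\xi\big(|\wh{f1_C}|-z+2\beta_0\big)_+y^{2h-3}\ge\cE/2$, and H\"older's inequality completes the proof of~\eqref{eq:shrink}.

If $A$ is not $\gamma$-flat, then some $f$ has $\Psi_{V_\gamma/2}(f)\ge4^{1-h}M^{h-1}N^{-\gamma}$. After at most $2/\gamma$ applications of~\eqref{eq:shrink} we reach a function $f$ with $|\supp f|<M^{1/2}$ and $\Psi_z(f)>0$ for some $z\ge V_\gamma/4$. This is impossible, because $|\wh f|\le|\supp f|<z$.
\end{proof}

\subsection{Pseudo-powers (Theorem~\ref{thm:main})}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\eps>0$ so small that $(1-\eps)(1-1/k)$ is at least $\eps$, and also at least $1-2/h+\eps$ if $h<2k$. Regard $R:=\cR_k\cap(N^{1-\eps},N]$ as a subset of $G=\mathbb Z/N\mathbb Z$. It is $\rho$-random with $\rho=N^{-(1-\eps)(1-1/k)}$. By the Borel--Cantelli lemma, almost surely the conclusion of Theorem~\ref{thm:finite} holds for all large powers of two $N$. Let $c:=\min\{\sigma,\eps/h\}/3$.

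Suppose that a basis $A\subseteq\cR_k$ violates (i) or (ii). In either case $A(x)^h\le2hc\,x\log x$ for all large $x$; for (i) this follows from $A(x)^h\le\sum_{n\le hx}r_{A,h}(n)$. Let $A':=A\cap R$, so that $\mu(A')\le2c\log N$. If (i) is violated, then every element of $G$ has $O(\log N)$ representations from $A'$. So Theorem~\ref{thm:finite} applies to $A'$ in both cases, and gives
\[
|G\setminus hA'|\ge N^{1-2c}-N^{1-\sigma}.
\]
On the other hand, all but $O(1)$ integers in $[1,N]$ are sums of $h$ elements of $A$. At most $A(N^{1-\eps})A(N)^{h-1}\lesssim N^{1-\eps/h}$ of them have such a representation with a summand outside $A'$. Thus $|G\setminus hA'|\lesssim N^{1-\eps/h}$, which is a contradiction for large $N$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}
For $h=2$, inequality~\eqref{eq:main} fails when $R$ is the whole group $\mathbb Z/N\mathbb Z$, and it holds for all subsets as soon as $R$ is polynomially sparse. Our exponent $\sigma$ tends to zero with $\eps$, and we have not tried to optimize it. It would be interesting to locate the transition.

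\begin{problem}
Include each element of $\mathbb Z/N\mathbb Z$ in $R$ independently with probability $\rho$. For which $\rho=N^{-o(1)}$ does $R$ typically contain a set $A$ with $A+A=\mathbb Z/N\mathbb Z$ and $|A|=O(\sqrt N)$?
\end{problem}

{\small
\begin{thebibliography}{99}
\bibitem{BMS} J.~Balogh, R.~Morris and W.~Samotij, Independent sets in hypergraphs, \emph{J. Amer. Math. Soc.} 28 (2015).
\bibitem{Ch} Y.-G.~Chen, The analogue of Erd\H{o}s--Tur\'an conjecture in $\mathbb Z_m$, \emph{J. Number Theory} 128 (2008).
\bibitem{CDLP} J.~Cilleruelo, J.-M.~Deshouillers, V.~Lambert and A.~Plagne, Additive properties of sequences of pseudo $s$-th powers, arXiv:1407.5291.
\bibitem{CG} D.~Conlon and W.~T.~Gowers, Combinatorial theorems in sparse random sets, \emph{Ann. of Math.} 184 (2016).
\bibitem{DOS} A.~De, R.~O'Donnell and R.~Servedio, Sharp bounds for population recovery, arXiv:1703.01474.
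\bibitem{DI} J.-M.~Deshouillers and M.~Iosifescu, Sur les sommes de $s+1$ pseudo-puissances $s$-i\`emes, \emph{Rev. Roumaine Math. Pures Appl.} 45 (2000).
\bibitem{E56} P.~Erd\H{o}s, Problems and results in additive number theory, in \emph{Colloque sur la Th\'eorie des Nombres (Bruxelles, 1955)}, 1956.
\bibitem{EN} P.~Erd\H{o}s and M.~B.~Nathanson, Lagrange's theorem and thin subsequences of squares, in \emph{Contributions to Probability}, Academic Press, 1981.
\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi, Additive properties of random sequences of positive integers, \emph{Acta Arith.} 6 (1960).
\bibitem{ETe} P.~Erd\H{o}s and P.~Tetali, Representations of integers as the sum of $k$ terms, \emph{Random Structures Algorithms} 1 (1990).
\bibitem{ETu} P.~Erd\H{o}s and P.~Tur\'an, On a problem of Sidon in additive number theory, and on some related problems, \emph{J. London Math. Soc.} 16 (1941).
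\bibitem{Go} J.~H.~Goguel, \"Uber Summen von zuf\"alligen Folgen nat\"urlicher Zahlen, \emph{J. Reine Angew. Math.} 278/279 (1975).
\bibitem{Gr} B.~Green, Roth's theorem in the primes, \emph{Ann. of Math.} 161 (2005).
\bibitem{KW} D.~J.~Kleitman and K.~J.~Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982).
\bibitem{KLRS} Y.~Kohayakawa, S.~J.~Lee, V.~R\"odl and W.~Samotij, The number of Sidon sets and the maximum size of Sidon sets contained in a sparse random set of integers, \emph{Random Structures Algorithms} 46 (2015).
\bibitem{MS} A.~Moitra and M.~Saks, A polynomial time algorithm for lossy population recovery, arXiv:1302.1515.
\bibitem{N81} M.~B.~Nathanson, Waring's problem for sets of density zero, in \emph{Lecture Notes in Math.} 899, Springer, 1981.
\bibitem{N14} M.~B.~Nathanson, Paul Erd\H{o}s and additive bases, arXiv:1401.7598.
\bibitem{Pl} J.~Pliego, On Vu's theorem in Waring's problem for thinner sequences, arXiv:2410.11832.
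\bibitem{Ra} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.
\bibitem{Ru} I.~Z.~Ruzsa, A just basis, \emph{Monatsh. Math.} 109 (1990).
\bibitem{ST} D.~Saxton and A.~Thomason, Hypergraph containers, \emph{Invent. Math.} 201 (2015).
\bibitem{Sch} M.~Schacht, Extremal results for random discrete structures, \emph{Ann. of Math.} 184 (2016).
\bibitem{SW} M.~\v{S}ileikis and L.~Warnke, Counting extensions revisited, \emph{Random Structures Algorithms} 61 (2022).
\bibitem{Sp} J.~Spencer, Counting extensions, \emph{J. Combin. Theory Ser. A} 55 (1990).
\bibitem{Ta} C.~T\'afula, Waring and Waring--Goldbach subbases with prescribed representation function, arXiv:2501.08371.
\bibitem{Vu} V.~H.~Vu, On a refinement of Waring's problem, \emph{Duke Math. J.} 105 (2000).
\bibitem{Wi} E.~Wirsing, Thin subbases, \emph{Analysis} 6 (1986).
\bibitem{Wo} T.~D.~Wooley, On Vu's thin basis theorem in Waring's problem, \emph{Duke Math. J.} 120 (2003).
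\end{thebibliography}}
\end{document}
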